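# Smallest effective mass of a mirror driven by radiation pressure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how small the effective mass of an internal mode of a mirror can be, whatever the shape and support of the mirror. The calculation uses full linear elasticity and assumes only a homogeneous isotropic half-ball of radius $a$ below the light spot. For large $a$ we obtain the exact minimum at every acoustic frequency and construct a resonator that reaches it. For a Gaussian beam of waist $w_0$, a density $\rho$ and a Poisson ratio of at least $1/6$, the minimum over all frequencies is $(\pi/2)\rho a w_0^2$. The optimal resonator exceeds the single-photon coupling of the paraxial plano-convex modes by a factor that diverges at small waists. The smallest mass describing the low-frequency response follows a different law, of order $\rho a^2w_0$.

---

Squeezing, back-action cooling and parametric instability in a cavity with a movable mirror are all governed by the mass that the light has to move [1]. For an internal vibration of the mirror, this mass depends on the overlap between the vibration and the beam [2,3]. Pinard, Hadjar and Heidmann [3] collected all internal modes into one effective susceptibility and evaluated it for the paraxial compression modes of a plano-convex resonator of thickness $h_0$. They estimated its low-frequency effective mass by the *optical mass* $M_{opt}=(3/\pi)\rho h_0w_0^2$, and suggested that so large a reduction is particular to that shape.

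The modes of plano-convex mirrors have since been imaged [4]. Their high overtones have masses in the microgram range [5], and strong confinement has also been obtained with focused surface waves [6]. Light internal modes are now known to limit the power stored in tabletop cavities [7]. Beyond the paraxial model, the static response is known for a half-space and for cylinders [8], and the dynamic response for a slab and, approximately, for a cylinder [9]. Each of these calculations starts from a chosen geometry. None tells how much could be gained with another.

General results exist for related questions. The best focus of a scalar or electromagnetic wave of given power is known [10]. The frequency-averaged response of a structure is approximately that of an infinite one [11], and finite propagation speed is a classical way to bound eigenfunctions [12]. To our knowledge, the optimum of the effective mass over geometries has not been found. In a solid the surface couples three kinds of waves with different velocities, so a bound based on the fastest one is not optimal.

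Here we solve this optimization problem for mirrors that are thick compared with the spot. We define the admissible resonators (Section I) and recall the response of a half-space (Section II). We then find the lightest mode at a given frequency, Eq. (16) (Section III), and derive bounds that hold for all frequencies and at finite thickness (Section IV). The last section treats a Gaussian beam (Section V). There we show that a mass $(\pi/2)\rho aw_0^2$ is the universal limit for a single mode, Eq. (21), and that no resonator follows the optical-mass law at low frequency when the waist is small, Eq. (26).

## I. Effective masses of a resonator of given depth

We write $\mathbf x=(\mathbf x_\parallel,z)$ and $r=|\mathbf x|$. Let $D_a$ be the half-ball $\{r<a,\ z>0\}$ and $S_a$ its curved boundary.

We say that a resonator has *depth* $a$ if it contains $D_a$, filled with a homogeneous isotropic solid whose plane face is free. Any linear conservative structure with non-negative kinetic and potential energies may be attached along $S_a$. It may include other materials, clamps, or masses and springs placed on $S_a$ itself. A plano-convex mirror whose aperture radius and curvature radius $R$ exceed its thickness $h_0$ has depth $h_0$.

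The solid has density $\rho$, shear modulus $\mu$, Poisson ratio $0<\nu<1/2$, and longitudinal, transverse and Rayleigh velocities $c_l>c_t>c_R$. We put $\eta=c_t^2/c_l^2=(1-2\nu)/(2-2\nu)$, so that $\eta<1/2$. As in Ref. [3], we neglect the thickness of the coating.

The light applies a normal force with profile $p(\mathbf x_\parallel)$ and reads the displacement
$$\langle p,\mathbf u\rangle=\int_{z=0}p\,u_z\,d^2x_\parallel .$$
We take $p$ real, smooth, not identically zero, and vanishing outside a disc of radius $b<a$. For one optical mode, $p$ is the normalized intensity. It may also be the product of two optical mode functions.

A mode $\mathbf u_n$ has frequency $\Omega_n$ and modal mass $M_n$, the integral of $|\mathbf u_n|^2$ over the mass distribution. Without damping, the effective susceptibility of Ref. [3] is
$$\chi_{eff}[\Omega]=\sum_n\frac1{m_n(\Omega_n^2-\Omega^2)},\qquad m_n=\frac{M_n}{\langle p,\mathbf u_n\rangle^2}.\tag1$$
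Near a resonance the relevant mass is $m_n$. We denote by $m(\Omega,a)$ its infimum over all modes of frequency $\Omega$ of all resonators of depth $a$, and by $m(a)$ the further infimum over $\Omega$.

Below the resonances the relevant mass is $M_{eff}$, defined by
$$\frac1{M_{eff}}=\Omega_M^2\,\chi_0,\qquad \chi_0=\sum_{\Omega_n>0}\frac1{m_n\Omega_n^2},\tag2$$
where $\Omega_M$ is the lowest non-zero pole of $\chi_{eff}$.

## II. Response of a half-space

The bounds will be expressed through Lamb's solution for a half-space [13], which we now recall. Let $k_j=\Omega/c_j$ and $\kappa_j=(k^2-k_j^2)^{1/2}$, with $\kappa_j=-i(k_j^2-k^2)^{1/2}$ for $k<k_j$. Put
$$\beta=2k^2-k_t^2,\qquad \Delta=\beta^2-4k^2\kappa_l\kappa_t .$$
The only zero of $\Delta$ for $k\ge0$ is the simple Rayleigh zero $k_R>k_t$. It is passed with the prescription $\Omega\to\Omega+i0$.

The force $p\,e^{-i\Omega t}$ produces an outgoing field $\boldsymbol\Psi=\boldsymbol\Psi_l+\boldsymbol\Psi_t$. The Fourier transforms of its two parts with respect to $\mathbf x_\parallel$ are
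$$\hat{\boldsymbol\Psi}_l=-\frac{\beta\hat p}{\mu\Delta}\,(i\mathbf k,-\kappa_l)\,e^{-\kappa_lz},\qquad 
\hat{\boldsymbol\Psi}_t=\frac{2\kappa_l\hat p}{\mu\Delta}\,(i\kappa_t\mathbf k,-k^2)\,e^{-\kappa_tz}.\tag3$$
Their stresses at $z=0$ are
$$-\hat\sigma_{zz}=f_{l,t}\,\hat p,\qquad \hat\sigma_{\parallel z}=\pm\frac{2i\kappa_l\beta}{\Delta}\,\mathbf k\,\hat p,\qquad f_l=\frac{\beta^2}{\Delta}=1-f_t .\tag4$$
The susceptibility of the half-space is therefore
$$\chi_\infty[\Omega]=\int\frac{d^2k}{(2\pi)^2}|\hat p|^2\chi_k,\qquad\chi_k=-\frac{\kappa_lk_t^2}{\mu\Delta},\tag5$$
and its conductance is $G(\Omega)=\Omega\,\mathrm{Im}\,\chi_\infty[\Omega]$.

We divide the $\mathbf k$ plane into three regions and assign a velocity to each:
$$v(k)=\begin{cases}(f_l/c_l+f_t/c_t)^{-1}, & k<k_l\quad\text{(I)},\\ c_t, & k_l<k<k_t\quad\text{(II)},\\ c_R, & k>k_t\quad\text{(III)}.\end{cases}\tag6$$
In region I, $f_l$ and $f_t$ lie between 0 and 1, so that $c_R\le v\le c_l$ everywhere. The function that will determine the minimum mass is
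$$\Lambda(\Omega)=2\Omega\int\frac{d^2k}{(2\pi)^2}|\hat p|^2\,v\,\mathrm{Im}\,\chi_k=\frac2\rho\int\frac{d^2k}{(2\pi)^2}|\hat p|^2\,\Gamma(k^2/k_t^2).\tag7$$
With $s=k^2/k_t^2$ and $q=\sqrt{1-s}$, Eqs. (5) and (6) give
$$\frac1{\Gamma(s)}=4sq+\begin{cases}(1-2s)^2/\sqrt{1-s/\eta}, & 0\le s<\eta,\\[2pt] (1-2s)^4/[4s(s-\eta)q], & \eta<s<1.\end{cases}\tag8$$

For $s>1$ only the pole contributes, and $\Gamma=W\delta(s-s_R)$ with $s_R=c_t^2/c_R^2$. In units where $k_t=1$, the weight is $W=\pi\kappa_l/(\sqrt{s_R}\,|d\Delta/ds|)$, where
$$-\frac{d\Delta}{ds}=2s\Big(\frac{\kappa_l}{\kappa_t}+\frac{\kappa_t}{\kappa_l}\Big)+4\kappa_l\kappa_t-4(2s-1).$$
Eliminating $\kappa_l$ with $\Delta=0$, we get
$$W=\frac{\pi\sqrt{1-1/s_R}}{2\xi-2\xi^2+\xi^3+\xi^4},\qquad \xi=\frac1{2s_R-1}.\tag9$$

Both $G$ and $\Lambda$ are continuous, bounded, positive for $\Omega>0$, and vanish at $\Omega=0$. Since $v\ge c_R$, $v(0)=c_l$ and $\Gamma(0)=1$, they satisfy
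$$2c_RG\le\Lambda,\qquad \Lambda(\infty)=2c_lG(\infty)=\frac2\rho\int p^2\,d^2x_\parallel .\tag{10}$$

## III. Lightest mode at a given frequency

We now fix $\Omega>0$. We call *free wave* a real solution of $\mathrm{div}\,\sigma(\mathbf u)+\rho\Omega^2\mathbf u=0$ with no traction on $z=0$, and we write
$$(\mathbf u,\mathbf u')_r=\rho\int_{D_r}\mathbf u\cdot\mathbf u'\,d^3x,\qquad\|\mathbf u\|_r^2=(\mathbf u,\mathbf u)_r .$$
Every mode of frequency $\Omega$ is a free wave in $D_a$, and $M_n\ge\|\mathbf u_n\|_a^2$. We therefore look for the largest value of $\langle p,\mathbf u\rangle^2/\|\mathbf u\|_a^2$ among free waves, with no condition on $S_a$.

### A. Optimal wave

Superscripts I, II and III denote the parts of $\boldsymbol\Psi$ that come from the regions (6), and $v$ acts as a Fourier multiplier. We define
$$\mathbf U=\frac1\Omega\,\mathrm{Im}\,[v\boldsymbol\Psi],\qquad
\boldsymbol\Phi=\mathrm{Re}\Big[\frac v{c_l}\boldsymbol\Psi_l^{\rm I}+\frac v{c_t}\boldsymbol\Psi_t^{\rm I}+\boldsymbol\Psi^{\rm II}+\boldsymbol\Psi^{\rm III}\Big].\tag{11}$$
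Both fields solve the wave equation.

Since $v$ is real and even, $v\boldsymbol\Psi$ is the response to a real force. Its imaginary part has no traction, so $\mathbf U$ is a free wave. By Eq. (7), $\langle p,\mathbf U\rangle=\Lambda/2\Omega^2$.

The field $\boldsymbol\Phi$ is a response to the force $p$. This needs checking only in region I. There the normal stress (4) is unchanged, because $v(f_l/c_l+f_t/c_t)=1$. Each tangential stress is $\hat p$ times a real odd function of $\mathbf k$. It is thus purely imaginary in position space and is removed by the real part.

We write $f\simeq f'$ when $a^{-1}\int_{D_a}|f-f'|^2\to0$ as $a\to\infty$. Appendix A shows that $\partial_r$ acts on the four terms of $\boldsymbol\Phi$, before the real part is taken, as multiplication by $ik_l$, $ik_t$, $ik_t$ and $ik_R$ respectively, in the sense of $\simeq$. The same holds for their first derivatives. Hence
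$$\partial_r\mathbf U\simeq\boldsymbol\Phi,\qquad\partial_r\sigma(\mathbf U)\simeq\sigma(\boldsymbol\Phi).\tag{12}$$
The appendix also shows that the integrals of $|\mathbf U|^2$ and $|\sigma(\mathbf U)|^2$ over $D_a$ are $O(a)$.

### B. Lower bound on the mass

We use a dilation, as in the Rellich identity and in the theory of time delay [14]. The field $\mathbf Z=r\partial_r\mathbf U$ has no traction on $z=0$ and obeys
$$\mathrm{div}\,\sigma(\mathbf Z)+\rho\Omega^2\mathbf Z=-2\rho\Omega^2\mathbf U,\qquad \sigma(\mathbf Z)=r\partial_r\sigma(\mathbf U)+\sigma(\mathbf U).$$
Let $\mathbf u$ be any free wave in $D_a$, and put
$$J_r(\mathbf w)=\int_{S_r}[\mathbf w\cdot\sigma(\mathbf u)\mathbf n-\mathbf u\cdot\sigma(\mathbf w)\mathbf n].$$
For $b<r<a$, Green's formula in $D_r$ gives $J_r(\boldsymbol\Phi)=\langle p,\mathbf u\rangle$ and $J_r(\mathbf Z)=2\Omega^2(\mathbf u,\mathbf U)_r$. We obtain the exact identity
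$$\frac{2\Omega^2}{r}(\mathbf u,\mathbf U)_r-\langle p,\mathbf u\rangle=\int_{S_r}\Big\{(\partial_r\mathbf U-\boldsymbol\Phi)\cdot\sigma(\mathbf u)\mathbf n-\mathbf u\cdot\Big[\partial_r\sigma(\mathbf U)-\sigma(\boldsymbol\Phi)+\frac{\sigma(\mathbf U)}r\Big]\mathbf n\Big\}.\tag{13}$$

Fix a small $\epsilon>0$. Let $\zeta$ be a radial cutoff equal to 1 for $r<(1-\epsilon)a$ and to 0 near $S_a$. Multiplying the wave equation by $\zeta^2\mathbf u$ and integrating gives
$$\int\zeta^2\,\sigma:\nabla\mathbf u=\rho\Omega^2\int\zeta^2|\mathbf u|^2-2\int\zeta\,\mathbf u\cdot\sigma\nabla\zeta .$$
Hooke's law implies $|\sigma|^2\le C\,\sigma:\nabla\mathbf u$. For large $a$, the integral of $|\sigma(\mathbf u)|^2$ over $D_{(1-\epsilon)a}$ is therefore at most $C\|\mathbf u\|_a^2$, with $C$ independent of $\mathbf u$ and $a$.

We average Eq. (13) over $(1-2\epsilon)a<r<(1-\epsilon)a$ and denote the average by a bar. The Cauchy–Schwarz inequality and Eq. (12) give
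$$\langle p,\mathbf u\rangle=2\Omega^2\,\overline{(\mathbf u,\mathbf U)_r/r}+o(a^{-1/2})\,\|\mathbf u\|_a,\tag{14}$$
uniformly in $\mathbf u$.

First take $\mathbf u=\mathbf U$. Since $\|\mathbf U\|_r$ increases with $r$ and $\epsilon$ is arbitrary, we find $\|\mathbf U\|_a^2/a\to\Lambda/4\Omega^4$. For general $\mathbf u$, we then use $|(\mathbf u,\mathbf U)_r|\le\|\mathbf u\|_a\|\mathbf U\|_a$ and let $\epsilon\to0$. This yields
$$\langle p,\mathbf u\rangle^2\le\frac{\Lambda(\Omega)+o(1)}a\,\|\mathbf u\|_a^2 ,\tag{15}$$
with asymptotic equality for $\mathbf u=\mathbf U$. The error term is uniform when $\Omega$ stays in a compact subset of $(0,\infty)$ (Appendix A).

### C. A resonator that reaches the bound

It remains to make $\mathbf U$ an exact mode while adding little mass. Let $\boldsymbol\tau=\sigma(\mathbf U)\mathbf n$. By the $O(a)$ bounds above, there is a radius $a'$ between $a$ and $(1+\epsilon)a$ for which $\int_{S_{a'}}|\mathbf U||\boldsymbol\tau|\le C/\epsilon$.

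We may assume that $\mathbf U$ has no zero on the closed hemisphere $S_{a'}$. To see this, consider six free waves:

- the four shear waves $\mathbf e_y\cos k_tx$, $\mathbf e_y\sin k_tx$, $\mathbf e_x\cos k_ty$ and $\mathbf e_x\sin k_ty$;
- two standing Rayleigh waves in quadrature, whose vertical profile $\beta e^{-\kappa_lz}-2k_R^2e^{-\kappa_tz}$ never vanishes.

They span $\mathbb R^3$ at every point. The combinations that cancel $\mathbf U$ somewhere on $S_{a'}$ thus form a set of dimension at most $3+2<6$, and an arbitrarily small combination removes all zeros.

Now take the half-ball $D_{a'}$ alone. Load its curved face with a mass $m_s$ and a stiffness matrix $K$ per unit area, given by
$$m_s=\frac{|\boldsymbol\tau|}{\Omega^2|\mathbf U|}+\epsilon',\qquad K=\frac{\mathbf F\,\mathbf F^T}{\mathbf F\cdot\mathbf U},\qquad\mathbf F=m_s\Omega^2\mathbf U-\boldsymbol\tau .$$
For $\epsilon'>0$ we have $\mathbf F\cdot\mathbf U>0$, so $K$ is non-negative. The boundary condition $\boldsymbol\tau=(m_s\Omega^2-K)\mathbf U$ holds, and $\mathbf U$ is a mode of frequency $\Omega$. For small $\epsilon'$ the layer adds only $O(1/\epsilon)$ to a modal mass of order $a$.

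Together with Eq. (15), this proves that *for every profile $p$ and every $\Omega>0$, the smallest effective mass over all resonators of depth $a$ satisfies*
$$\boxed{\ \lim_{a\to\infty}\frac{m(\Omega,a)}a=\frac1{\Lambda(\Omega)}\ }\tag{16}$$

## IV. Bounds valid at all frequencies

Equation (16) does not yet exclude lighter modes whose frequency varies with $a$. We control these with the finite-propagation method [12].

Switch on the force $p$ at $t=0$. The elastic energy flux is at most $c_l$ times the energy density, so no disturbance in $D_a$ travels faster than $c_l$. Until the time $(a-b)/c_l$, the half-space motion vanishes on $S_a$ and is also the motion of the resonator. The difference between the two motions then needs the same time to travel from $S_a$ to the spot. The two values of $\langle p,\mathbf u\rangle$ thus agree up to the echo time $T=2(a-b)/c_l$. In other words,
$$\sum_n\frac{F(\Omega_n)}{m_n}=\frac2\pi\int_0^\infty F(\omega)G(\omega)\,d\omega\tag{17}$$
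for $F(\omega)=(1-\cos\omega t)/\omega^2$ and $|t|\le T$. Rigid motions are included in the sum.

By superposition, Eq. (17) also holds for integrals of these functions against a finite measure on $[-T,T]$. Two integrations by parts show that it holds for $F=\int\varphi(t)\cos\omega t\,dt$ whenever $\varphi$ is supported in $[-T,T]$ and $\varphi''$ is a finite measure.

Choose $\varphi=(2/T)(1-|t|/T)\cos\Omega t$. Then $F(\omega)=H(\omega-\Omega)+H(\omega+\Omega)$, where $H(\omega)=\mathrm{sinc}^2(\omega T/2)$ is the Fejér kernel, of integral $2\pi/T$. Let $G_T$ be the convolution of $G(|\omega|)$ with $TH/2\pi$, and let $\Lambda_*=\sup_\Omega\Lambda(\Omega)$. Equations (17) and (10) give
$$\sum_n\frac{H(\Omega_n-\Omega)}{m_n}\le\frac{2c_l\,G_T(\Omega)}{a-b}\le\frac{c_l}{c_R}\,\frac{\Lambda_*}{a-b}.\tag{18}$$
This inequality involves no limit. With $\Omega=\Omega_n$ it bounds each $1/m_n$. It also bounds the total weight of a group of unresolved modes.

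Consider now any sequence of modes of resonators with $a\to\infty$. Along a subsequence, one of three cases occurs.

- If the frequencies tend to a finite positive limit, Eq. (15) gives $\limsup a/m_n\le\Lambda_*$.
- If they tend to zero, then $G_T(\Omega_n)\to0$, and Eq. (18) gives $a/m_n\to0$.
- If they tend to infinity, then $2c_lG_T(\Omega_n)\to\Lambda(\infty)$, and Eq. (18) gives $\limsup a/m_n\le\Lambda_*$.

With Eq. (16), we conclude that
$$\lim_{a\to\infty}\frac{m(a)}a=\frac1{\Lambda_*}.\tag{19}$$

## V. Optomechanical coupling with a Gaussian beam

We now take $p=(2/\pi w_0^2)\exp(-2x_\parallel^2/w_0^2)$, smoothly cut off at a radius $b$ with $w_0\ll b\ll a$. A cutoff is necessary because nothing is assumed outside $D_a$.

By Eq. (7), $\sqrt\Lambda$ is a seminorm of $p$, bounded uniformly in $\Omega$ by a constant times $\|p\|_{L^2}+\sup k|\hat p|$. The cutoff therefore has an effect that is exponentially small in $b^2/w_0^2$. We omit it, which amounts to letting $b/w_0\to\infty$ after $a/b\to\infty$.

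### A. Optical mass

Since $|\hat p|^2=\exp(-k^2w_0^2/4)$, Eqs. (7) and (16) become
$$m(\Omega,a)\sim\frac\pi2\,\frac{\rho aw_0^2}{\Theta(y)},\qquad\Theta(y)=y\int_0^1e^{-ys}\,\Gamma(s)\,ds+Wy\,e^{-ys_R},\tag{20}$$
where $y=(\Omega w_0/2c_t)^2$. The function $\Theta$ tends to 1 at high frequency.

When the acoustic wavelength is comparable to the spot, converging shear and Rayleigh waves add to the displacement and might produce a lighter mode. Appendix B shows that they do not: $\Theta(y)<1$ for all $y$ if $\nu\ge1/6$. This range includes fused silica, for which we use $\nu=0.17$. Equation (19) then shows that *for $1/6\le\nu<1/2$, the smallest effective mass over all resonators and all frequencies is*
$$\boxed{\ m(a)\sim\frac\pi2\,\rho\,a\,w_0^2\ }\tag{21}$$
The elastic constants have dropped out. For $\nu<1/6$ the right-hand side is to be divided by $\sup\Theta$.

At finite depth and for $\nu\ge1/6$, Eq. (18) gives for every mode
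$$m_n\ge\frac{c_R}{c_l}\,\frac\pi2\,\rho\,(a-b)\,w_0^2 ,\tag{22}$$
where $c_R/c_l=0.57$ for silica.

These results can be compared with the paraxial plano-convex modes of Ref. [3]. The $n$th overtone has acoustic waist $w_n$, with $w_n^2=2h_0\sqrt{Rh_0}/n\pi$, and modal mass $(\pi/4)\rho h_0w_n^2$. Its lowest transverse mode has overlap $2w_n^2/(2w_n^2+w_0^2)$ with the light. The effective mass is smallest when $2w_n^2=w_0^2$, where it equals $(\pi/2)\rho h_0w_0^2$. Equation (21) shows that no other geometry, and no admixture of shear or surface waves, can improve on this value at leading order.

### B. Single-photon coupling

The plano-convex resonator reaches the limit (21) only at the high frequency $4c_l\sqrt{Rh_0}/w_0^2$. This is a drawback, because the single-photon coupling $g_n$ in a cavity of length $\ell$ and optical frequency $\omega_0$ is given by [1]
$$g_n^2=\frac{\hbar\omega_0^2}{2\ell^2m_n\Omega_n}.$$
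For every mode of Ref. [3], the overlap is at most 1 in modulus and the frequency is at least $n\pi c_l/h_0$. Hence $m_n\Omega_n\ge(\pi/2)\rho h_0c_l\sqrt{Rh_0}$, however small the optical waist is.

The resonator of Section III C has instead $m\Omega\sim\pi\rho ac_tw_0\sqrt y/\Theta(y)$. Take $\Omega=\sqrt2\,c_R/w_0$, that is $y=1/2s_R$, and keep only the Rayleigh term of $\Theta$. At equal depth $a=h_0$, we get asymptotically
$$\frac{g^2_{\rm optimal}}{g^2_{\rm plano\text{-}convex}}\ \ge\ \frac{W\,c_l}{2c_t\sqrt{2es_R}}\;\frac{\sqrt{Rh_0}}{w_0}.\tag{23}$$
For silica, $s_R=1.22$ and $W=1.34$, so the prefactor is $0.41$. With the dimensions used in Ref. [3] ($h_0=1.5$ mm, $R=150$ mm, $w_0=100\ \mu$m), this leading-order expression is about 60.

### C. Low-frequency effective mass

We finally turn to $M_{eff}$. Below, $C$ depends only on $\nu$, and $b\le a/2$. Since $p\ge0$ has unit integral, Eq. (5) gives
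$$G\le G_0\Omega^2,\qquad G=G_0\Omega^2\,[1+O(\Omega^2b^2/c_t^2)],$$
where $\rho c_t^3G_0$ depends only on $\nu$. The static half-space susceptibility is $\chi_\infty[0]=(1-\nu)/(2\sqrt\pi\,\mu w_0)$ [8].

We first compare $\chi_0$ with this value. Let $\psi(\omega)$ be the cosine transform of a smooth even probability density of fixed shape, scaled to the interval $[-T/2,T/2]$. Equation (17) applies to $\psi^2$ and to $(1-\psi^2)/\omega^2$. It gives
$$\sum_n\frac{\psi^2(\Omega_n)}{m_n}\le\frac C{\rho a^3},\qquad 0\le\chi_\infty[0]-\sum_n\frac{1-\psi^2(\Omega_n)}{m_n\Omega_n^2}\le\frac C{\mu a}.$$
To obtain $\chi_0$ from the second sum, we remove the rigid motions and add $\sum_{\Omega_n>0}\psi^2/(m_n\Omega_n^2)$. By the first inequality, these two terms are at most $CT^2/\rho a^3$ and $C/(\rho a^3\Omega_M^2)$. For every geometry, therefore,
$$-\frac C{\mu a}\le\chi_0-\chi_\infty[0]\le\frac C{\rho a^3\Omega_M^2}.\tag{24}$$

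We next bound $\Omega_M$ with a band-limited function that changes sign once, a device due to Logan [15]. Let $x_1=4.493\ldots$ be the first positive root of $\tan x=x$. The function $\phi=\mathrm{sinc}(x_1r)-\mathrm{sinc}\,x_1$ vanishes with its gradient on the unit sphere, and in the unit ball it satisfies $\int|\nabla^2\phi|^2=x_1^2\int|\nabla\phi|^2$.

By approximation, for any $x_*>x_1$ there is a smooth radial $\phi$, compactly supported in that ball, whose three-dimensional Fourier transform obeys
$$\int_0^\infty(x_*^2-x^2)\,x^4\,\hat\phi(x)^2\,dx>0 .$$
The function $F=(x_*^2-x^2)\,x^2\hat\phi(x)^2$, with $x=\omega T/2$, is the cosine transform of a smooth function supported in $[-T,T]$. For this $F$, the right-hand side of Eq. (17) is positive once $b/a$ is small. Some mode coupled to the light must then satisfy $0<\Omega_nT/2<x_*$. Hence
$$\Omega_M\le[x_1+o(1)]\,c_l/a .\tag{25}$$

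Equations (2), (24) and (25) show that, *uniformly over all resonators of depth $a$,*
$$\boxed{\ M_{eff}\ge[1-o(1)]\;\frac{2\sqrt\pi\,\eta}{(1-\nu)\,x_1^2}\;\rho\,a^2w_0\ }\tag{26}$$

This order is attained by a half-ball clamped on $S_a$. Extend any of its displacements by zero to the half-space. No half-space wave of horizontal wavevector $k$ has a frequency below $c_Rk$, and each horizontal section lies in a disc of radius $a$. It follows that $\Omega_M\ge j_0c_R/a$, where $j_0=2.404\ldots$ is the first zero of the Bessel function $J_0$. The lower bound in Eq. (24) then gives
$$M_{eff}\le[1+o(1)]\,\frac{2\sqrt\pi}{(1-\nu)\,s_R\,j_0^2}\,\rho a^2w_0 .$$
For silica, the smallest possible value of $M_{eff}/\rho a^2w_0$ thus lies asymptotically between $0.084$ and $0.61$.

The optical mass $M_{opt}$ is therefore too small, by a factor at least of order $h_0/w_0$, when $w_0\ll h_0$. This conclusion does not depend on our definition of $\Omega_M$. For any fixed mirror, Eq. (24) gives $\chi_0=\chi_\infty[0]+O(1)$ as $w_0\to0$. With the reference frequency $\pi c_l/h_0$ of Ref. [3], the effective mass of a silica mirror is then asymptotic to $0.17\,\rho h_0^2w_0$, whether the mirror is plano-convex or cylindrical.

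The origin of the discrepancy appears when the optical mass is written as
$$\frac1{M_{opt}}=\sum_{n\ge1}\frac1{n^2}\,\frac2{\pi\rho h_0w_0^2}.$$
This expression gives every overtone, including the first, the limiting mass (21). By Eq. (20), that mass is out of reach when the acoustic wavelength is much larger than the spot.

## VI. Conclusion

We have found the smallest effective mass that an internal mode of a thick mirror can have, for every frequency and every beam profile. It is proportional to the depth, with a coefficient given by the explicit integral (7). For a Gaussian beam and $\nu\ge1/6$, the overall minimum is $(\pi/2)\rho aw_0^2$. A mass of this order is available at frequencies of order $c_R/w_0$, which gives the gain (23) in single-photon coupling.

At low frequency, the susceptibility $\chi_0$, and with it the non-linear phase shift responsible for squeezing, grows as $1/w_0$ for every fixed mirror. The best low-frequency mass is of order $\rho a^2w_0$. We have bracketed its constant but have not determined it exactly.

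Equations (16) and (18) also hold when $p$ is the product of two optical modes. The threshold of a three-mode parametric instability is proportional to the corresponding $m_n$ [7]. For a given frequency and given quality factors, Eq. (18) thus provides a power below which no choice of shape or mounting can make a single mode unstable.

The exact constants are asymptotic in the depth and concern an isotropic substrate with a plane face. The optimal resonator uses a layer of masses and springs on its back face. Whether a homogeneous free body can reach Eq. (16) at every frequency remains open.

## Appendix A: Radiation conditions

We prove the estimates used in Section III A, in the averaged form introduced by Agmon and Hörmander [16]. Apart from the pole, each field considered there, and each of its derivatives, is a sum of terms
$$f=\int B(\mathbf k)\,e^{i\mathbf k\cdot\mathbf x_\parallel-\kappa_jz}\,d^2k ,$$
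with $B$ bounded and rapidly decreasing. This holds because $p$ is smooth, $\Delta$ has no zero on $[0,k_t]$, and $|\Delta|$ grows as $k^2$.

*Propagating terms.* Suppose that $B$ is supported in $k<k_j$. Plancherel's theorem on each horizontal plane gives
$$\int_{D_a}(|f|^2+|\nabla f|^2)\le Ca\,\|B\|_{L^2}^2 .$$
If $B$ is smooth and compactly supported in the open disc, $f$ is a smooth superposition of plane waves $e^{ik_j\boldsymbol\theta\cdot\mathbf x}$ with $\theta_z>0$. For $z\ge0$, the only stationary direction that can occur is $\boldsymbol\theta=\mathbf x/r$. The amplitude of $(\partial_r-ik_j)f$ vanishes there, so stationary phase gives $(\partial_r-ik_j)f=O(r^{-2})$. Such functions $B$ are dense in $L^2$. Therefore $\partial_rf\simeq ik_jf$ for every $B$.

*Evanescent terms.* If $B$ is supported in $k>k_j$, then $\int_{z>0}|f|^2$ is proportional to $\int|B|^2d^2k/\kappa_j$, which is finite. The same is true of $\nabla f$. Hence $f\simeq0$ and $\partial_rf\simeq0$. This disposes of the longitudinal part in region II.

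*Rayleigh pole.* Near $k_R$, Eq. (3) has the form
$$\hat{\boldsymbol\Psi}=\hat p\;\frac{\big(i\mathbf k\,A_1(k,z),\,A_2(k,z)\big)}{k^2-k_R^2-i0},$$
where $A_1$ and $A_2$ are smooth and decay exponentially with $z$. Freeze them at $k=k_R$ and subtract the resulting expression, over the whole $\mathbf k$ plane, from $\hat{\boldsymbol\Psi}^{\rm III}$. The remainder has no pole. It is square integrable in the half-space, together with its derivatives.

The subtracted field is $(A_1\nabla_\parallel Y,\,A_2Y)$, where $Y$ is the convolution of $p$ with $(i/4)H_0^{(1)}(k_Rx_\parallel)$. The function $Y$ and its derivatives are $O(x_\parallel^{-1/2})$, and the operator $\partial/\partial x_\parallel-ik_R$ reduces them to $O(x_\parallel^{-3/2})$. Because of the exponential decay in $z$, replacing $\partial/\partial x_\parallel$ by $\partial_r$ changes the result by a square-integrable term. Thus $\partial_r\boldsymbol\Psi^{\rm III}\simeq ik_R\boldsymbol\Psi^{\rm III}$, and likewise for the derivatives. All the squared norms over $D_a$ are $O(a)$.

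*Uniformity.* The fields above are linear in $p$. For profiles supported in a fixed disc, their norms over $D_a$, divided by $\sqrt a$, are bounded by finitely many derivatives of $p$, uniformly for large $a$. The limits (12) are therefore uniform on compact families of profiles. A change of $\Omega$ is equivalent to a dilation of $p$ and $a$, which gives the uniformity stated after Eq. (15).

## Appendix B: Maximum of the function $\Theta$

We show that $\Theta<1$ when $\nu\ge1/6$, that is, when $\eta\le2/5$. Put $\delta=s_R-1$. By Eq. (20), the inequality is equivalent to
$$e^{\delta y}\Big[\frac1y+\int_0^1e^{y(1-s)}\,(1-\Gamma)\,ds\Big]>W\qquad(y>0).\tag{B1}$$

We first bound $\Gamma$. For $s<\eta$, Eq. (8) gives $q/\Gamma\ge4s(1-s)+(1-2s)^2=1$. For $s>\eta$, replacing $s-\eta$ by $s$ gives
$$\frac q\Gamma\ge E=1-\frac{(1-2s)^2(4s-1)}{4s^2}=\frac{1+8sq^2(2s-1)}{4s^2}.$$
We distinguish four intervals.

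- For $s\le1/4$, we have $E\ge1$. Hence $\Gamma\le q\le1-s/2$.
- For $1/4\le s\le1/2$, put $u=1/2s$, so that $1-E=(u-1)^2(2-u)/u$. If $u\le3/2$, this is at most $1/12$, since $(u-1)(2-u)\le1/4$. If $u\ge3/2$, it is at most $8/81$, since $(u-1)^2(2-u)\le4/27$. Hence $\Gamma\le10q/9\le(41-25s)/36$, where the last step uses the tangent to $q$ at $s=9/25$.
- For $1/2\le s\le3/4$, concavity gives $1/\Gamma\ge4sq\ge\sqrt2$.
- For $s\ge3/4$, the inequality $1+X^2\ge2X$ gives $E/q\ge[2(2s-1)/s^3]^{1/2}$. This is at least $\sqrt2$, because $2s-1-s^3=(1-s)(s^2+s-1)\ge0$.

Thus $1-\Gamma\ge d\ge0$, where $d$ equals $s/2$ on $[0,\frac14]$, $(25s-5)/36$ on $[\frac14,\frac12]$, and $1-2^{-1/2}$ on $[\frac12,1]$. Its first two moments are
$$I_0=\int_0^1d\,ds=\frac1{64}+\frac{35}{1152}+\frac{1-2^{-1/2}}2>0.192,$$
$$I_1=\int_0^1(1-s)\,d\,ds=\frac5{384}+\frac{125}{6912}+\frac{1-2^{-1/2}}8>0.35\,I_0 .$$
By Jensen's inequality, the integral in (B1) is at least $0.192\,e^{0.35y}$.

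We now use $A+B\ge(5A/3)^{3/5}(5B/2)^{2/5}$, followed by $e^X\ge eX$ with $X=5(\delta+0.14)y/3$. For every $y$, the left-hand side of (B1) is at least
$$L(\delta)=(0.48)^{2/5}\Big[\frac{25e}9\,(\delta+0.14)\Big]^{3/5}.$$

It remains to compare $L$ with $W$. For $\eta\le2/5$, the Rayleigh function is negative at $s=11/9$, since $(13/9)^2<(44/9)\sqrt{74/405}$. It is positive at $s=1$. Hence $\delta<2/9$.

On this range $W/L$ increases with $\delta$. Indeed, the denominator of Eq. (9) increases with $\xi=1/(1+2\delta)$, and the logarithmic derivative of $[\delta/(1+\delta)]^{1/2}(\delta+0.14)^{-3/5}$ has the sign of $0.14-0.2\delta-1.2\delta^2$, which is positive. At $\delta=2/9$ one has $W<1.357$ and $L>1.363$. This proves (B1).
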